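# Least relative entropy and minimal information loss in arbitrarily seeded, spacelike-separated biphoton sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two separated down-conversion crystals emit a signal photon in a coherent superposition of paths when their idler modes are seeded. For a mode-matched coherent seed at low gain, Yoon [arXiv:2611.08000] expressed this coherence, and the information lost to the idlers, through the relative entropy between the seed and the vacuum. We find the optimal relation between these quantities over all states of the seed field and at any gain. To reach the coherence $m/(m+2)$, the mode-matched seed needs a relative entropy of at least $(1+\nu)s_1m$, where $\nu$ is the spontaneous signal occupation and $s_1$ is the mean modular energy of the idler mode. We prove that the minimum is $s_*m$ to leading order at every gain, where $s_*<s_1$ is the harmonic mean. At low gain we obtain the minimum exactly for every $m$. At any fixed nonzero gain it equals $s_*m+\lambda_A[s_*^2(s_1-s_*)m]^{1/3}+O(\ln m)$, where $-\lambda_A$ is the first zero of the Airy function. We also derive the spatial dephasing rate from the parametric interaction. It depends on position and is proportional to the photon-number variance of the seed.

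## I. INTRODUCTION

Seeding the idler modes of two down-converters makes their signal fields interfere, because stimulated emission weakens the record of which crystal emitted [1,2]. For coherent seeds $|\alpha\rangle$ at low gain the visibility is $F=|\alpha|^2/(1+|\alpha|^2)$. This dependence has been measured with two separated, comb-pumped crystals [3].

Yoon [4] recently connected this experiment with the relative entropy of coherent excitations in algebraic quantum field theory [5–7]. If $S$ is the relative entropy of the two seeds together, the result is

$$
F=\frac{S/2}{s_1+S/2},\qquad \Delta S_{\rm loss}=H_{\rm bin}\!\left(\frac{1+F}{2}\right). \tag{1}
$$

Here $s_1$ is the relative entropy per seed photon, $\Delta S_{\rm loss}$ is the information lost by the signal photon, and $H_{\rm bin}$ is the binary entropy in nats. In Refs. [4,8] the loss is distributed over the interaction length $L_c$ by a Lindblad equation with the constant rate $-L_c^{-1}\ln F$.

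Equation (1) describes one family of seeds at lowest order in the gain. How small can the loss be for a given relative entropy, if the seed may have any temporal profile and may be mixed, non-Gaussian, or entangled between the crystals? Earlier high-gain studies of induced coherence treat cascaded crystals and do not involve relative entropy [9,10]. In field theory, recent work bounds the relative entropy of general excitations from above [11,12] or evaluates it for quasifree states [13]. Our question requires a lower bound for all states, together with states that attain it. To our knowledge this minimization has not been carried out.

We obtain four results. (i) The single-photon signal state is found for any seed and gain, which gives a dephasing rate that replaces the constant rate of Refs. [4,8]. (ii) Equation (1) is extended to an inequality for all seeds and gains, governed by a coefficient $s_*$ strictly smaller than $s_1$. (iii) The least relative entropy for a given coherence is found exactly at low gain. (iv) At fixed nonzero gain it is found up to a logarithmic error, and it contains a cube-root term with an explicit coefficient. Result (i) is assembled from known properties of parametric amplifiers. Results (ii)–(iv) are the main contribution.

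Section II defines the seed states, and Sec. III derives the signal state. Section IV gives the optimal relation, Sec. V evaluates it for reported parameters, and Sec. VI discusses its scope. Appendices A–D contain the proofs for Sec. IV.

## II. LOCAL ALGEBRA AND SEED STATES

### A. Half-line vacuum and relative entropy

As in Ref. [4], each seed beam is a free field of the retarded time $U$, restricted to $U>0$. We expand it in the boost modes $U^{-i\epsilon/2\pi}$, $\epsilon>0$. A wave packet is then a function $f\in L^2(\mathbb R_+,d\epsilon)$ with annihilation operator $\hat b(f)$. The one-particle modular Hamiltonian $h$ is multiplication by $\epsilon$.

The local algebra is generated by the Weyl operators $\hat W(f)=\exp[\hat b^\dagger(f)-\hat b(f)]$ with $\langle f,h^{-1}f\rangle<\infty$. On this algebra the vacuum is thermal [14,15]:

$$
\omega_0\big(\hat W(f)\big)=e^{-\langle f,(R+1/2)f\rangle},\qquad R=(e^h-1)^{-1}. \tag{2}
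$$

The two beams are commuting copies of this system, and $\omega_0$ also denotes their joint vacuum.

A *seed* is any state $\omega$ of the two beams with finite Araki relative entropy $S=S(\omega\Vert\omega_0)$ [16]. We use the ordering for which $S(\hat\rho\Vert\hat\sigma)={\rm Tr}\,\hat\rho(\ln\hat\rho-\ln\hat\sigma)$. For the coherent excitation created by $\hat W(f)$, both orderings give [5,6]

$$
S=\langle f,hf\rangle , \tag{3}
$$

which is the quantity used in Ref. [4].

### B. Coupled idler mode

Crystal $j\in\{1,2\}$ couples its signal supermode to one idler mode $\hat a_j=\hat b_j(u)$, with $\Vert u\Vert=1$. We assume that $u$ is supported in a band $0<\epsilon_-\le\epsilon\le\epsilon_+<\infty$, and is otherwise arbitrary. Define

$$
s_1=\langle u,hu\rangle,\qquad s_*=\frac1{\langle u,h^{-1}u\rangle},\qquad n_0=\langle u,Ru\rangle . \tag{4}
$$

By Eq. (3), $s_1$ is the coefficient in Eq. (1). Since $h$ has no eigenvectors, the Cauchy–Schwarz inequality gives $\Delta_s\equiv s_1-s_*>0$. The vacuum occupation $n_0$ is negligible for optical pulses, but we retain it in the proofs.

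The boost mode $\epsilon$ has instantaneous frequency $\epsilon/(2\pi U)$. For a narrowband pulse with carrier $\omega_{\rm sd}$, therefore, $s_1\simeq2\pi\omega_{\rm sd}\langle U\rangle$ and $s_*\simeq2\pi\omega_{\rm sd}/\langle U^{-1}\rangle$, where the averages are over the pulse intensity. This approximation is used only for interpretation and in Sec. V.

## III. SIGNAL STATE AND SPATIAL INFORMATION LOSS

### A. Single-photon state at arbitrary gain

We take equal, undepleted pumps and empty signal inputs, and absorb the pump phases into the signal modes. After a length $z$ the squeezing parameter is $r\propto z$. With detection efficiency $\eta$, the two-mode squeezing transformation gives the detected signal operators

$$
\hat S_j(z)=\sqrt\nu\,\hat a_j^\dagger+\sqrt{1+\nu}\,\hat v_j,\qquad \nu=\eta\sinh^2 r , \tag{5}
$$

where the $\hat v_j$ are independent modes in their Fock vacuum.

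By Eq. (5), the normally ordered characteristic function of the signal is a rescaled antinormally ordered characteristic function of the idler input. If $Q(\boldsymbol\beta)$ is the Husimi function of the two idler modes, the signal state is thus

$$
\int d^4\beta\,Q(\boldsymbol\beta)\,|\sqrt\nu\boldsymbol\beta^*\rangle\langle\sqrt\nu\boldsymbol\beta^*| . \tag{6}
$$

This is the standard form of a phase-conjugating amplifier [17].

The one-photon block of Eq. (6) has elements $\nu\int d^4\beta\,Q\,e^{-\nu|\boldsymbol\beta|^2}\beta_j^*\beta_k$. Set $\theta=\ln(1+\nu)$ and $\hat N=\hat a_1^\dagger\hat a_1+\hat a_2^\dagger\hat a_2$. In the Fock basis one finds

$$
\int\frac{d^4\beta}{\pi^2}\,e^{-\nu|\boldsymbol\beta|^2}|\boldsymbol\beta\rangle\langle\boldsymbol\beta|=e^{-\theta(\hat N+2)} ,
$$

so these elements equal $\nu\langle e^{-\theta(\hat N+3)}\hat a_k\hat a_j^\dagger\rangle$. The normalized path state is

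$$
[\hat\rho_s(z)]_{jk}=\frac{\delta_{jk}+\langle\hat a_j^\dagger\hat a_k\rangle_\theta}{2+N_\theta},\qquad
\langle\hat X\rangle_\theta\equiv\frac{\langle e^{-\theta\hat N}\hat X\rangle}{\langle e^{-\theta\hat N}\rangle}, \tag{7}
$$

with $N_\theta=\langle\hat N\rangle_\theta$. The weight $e^{-\theta\hat N}$ is the noiseless attenuation familiar from heralded amplifiers [18].

Let $n_+\ge n_-$ be the eigenvalues of the matrix $\langle\hat a_j^\dagger\hat a_k\rangle_\theta$. The Bloch-vector length of $\hat\rho_s$ and the information loss defined in Ref. [4] are

$$
\mathcal C=\frac{n_+-n_-}{2+n_++n_-},\qquad
\Delta S_{\rm loss}=\ln2-S(\hat\rho_s\Vert\hat{\mathbb I}/2)=H_{\rm bin}\!\left(\frac{1+\mathcal C}2\right). \tag{8}
$$

For equally populated paths, as in every construction below, $\mathcal C$ is the single-photon visibility.

Equation (5) also gives $\langle\hat S_k^\dagger\hat S_j\rangle=\nu\langle\hat a_k\hat a_j^\dagger\rangle$. Hence the case $\theta=0$ of Eqs. (7) and (8), which we call the low-gain case, also describes the unconditioned intensity fringes at any gain.

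For a coherent excitation with $\langle\hat a_j\rangle=\alpha$, $Q$ is a Gaussian of variance $1+n_0$ per mode. Multiplication by $e^{-\nu|\boldsymbol\beta|^2}$ divides both its mean and its variance by $1+\nu+\nu n_0$, so

$$
\mathcal C=\frac{|\alpha|^2}{|\alpha|^2+(1+n_0)(1+\nu+\nu n_0)} . \tag{9}
$$

This reduces to $F$ when $\nu$ and $n_0$ are neglected.

### B. Master equation and dephasing rate

Differentiation gives $dN_\theta/d\theta=-{\rm Var}_\theta\hat N$, an identity known for noiseless attenuation [19,20]. With $\bar N=\langle\hat N\rangle$, every seed therefore satisfies

$$
\mathcal C(z)\le\frac{N_\theta}{N_\theta+2}\le\frac{\bar N}{\bar N+2}. \tag{10}
$$

Suppose that the mode $(\hat a_1+\hat a_2)/\sqrt2$ is in any state with $\bar N>0$ and the orthogonal mode is empty. The first inequality is then an equality, and for $z>0$

$$
\frac{d\hat\rho_s}{dz}=\frac{\Gamma(z)}2\big(\hat\tau_z\hat\rho_s\hat\tau_z-\hat\rho_s\big),\qquad
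\Gamma(z)=\frac{2\,{\rm Var}_\theta\hat N}{N_\theta(N_\theta+2)}\,\frac{d\theta}{dz}\ge0, \tag{11}
$$

where $\hat\tau_z$ is the path Pauli operator. Integrating the derivative of Eq. (8) gives

$$
\Delta S_{\rm loss}(L_c)=H_{\rm bin}\!\left(\frac1{\bar N+2}\right)+\int_0^{L_c}\Gamma\,\mathcal C\,{\rm artanh}\,\mathcal C\;dz . \tag{12}
$$

For Poisson statistics with $\bar N=2|\alpha|^2$, the rate is $\Gamma=(d\nu/dz)/(1+\nu+|\alpha|^2)$. For a number state it vanishes, and $\mathcal C=N/(N+2)$ is the known optimal universal-NOT value [21].

The first term of Eq. (12) is present for an arbitrarily thin crystal. The profile $\mathcal C=F^{z/L_c}$ of Refs. [4,8] tends to one as $z\to0$, so by Eq. (10) no seed with finite $\bar N$ produces it. It gives the correct low-gain exit state, but it does not describe the photon at intermediate $z$.

## IV. LEAST RELATIVE ENTROPY OF THE SEED

### A. Definition and coherent benchmark

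For $m>0$ define

$$
\Sigma_\nu(m)=\inf\left\{S(\omega\Vert\omega_0):\ \mathcal C\ge\frac m{m+2}\right\}, \tag{13}
$$

where the infimum is over all seeds. The constraint is equivalent to $\Delta S_{\rm loss}\le H_{\rm bin}[1/(m+2)]$.

The seed of Ref. [4] has the profile $f=\alpha u$ in each beam. By Eqs. (3) and (9) it requires

$$
S=(1+n_0)(1+\nu+\nu n_0)\,s_1m\ \ge\ (1+\nu)s_1m . \tag{14}
$$

The profile $f=\alpha s_*h^{-1}u$ has the same overlap with $u$, while $\langle f,hf\rangle=s_*|\alpha|^2$. It therefore gives the same signal state with $s_1$ replaced by $s_*$ in Eq. (14). For a narrowband pulse it is proportional to $u(U)/U$, which moves amplitude toward the edge of the region, where a photon carries less relative entropy.

### B. Bound for all states and gains

Let $\chi(y)=y-1-\ln y$ for $y\ge1$, and $\chi(y)=0$ for $0\le y<1$. Appendix B proves that, for all $\nu\ge0$ and $m>0$,

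$$
\Sigma_\nu(m)\ge2\chi(s_*m/2). \tag{15}
$$

Equivalently, let $y_S\ge1$ solve $\chi(y_S)=S/2$, so that $y_S=S/2+\ln(S/2)+1+o(1)$ for large $S$. Every seed then obeys, at every position in the crystals,

$$
\mathcal C\le\frac{y_S}{s_*+y_S},\qquad
\Delta S_{\rm loss}\ge H_{\rm bin}\!\left(\frac{s_*}{2(s_*+y_S)}\right). \tag{16}
$$

This is the extension of Eq. (1) to arbitrary states. The next two subsections show that its coefficient $s_*$ is optimal at every gain.

### C. Exact minimum at low gain

For $\mu<s_*$ define

$$
\Lambda(\mu)=-\ln\!\Big(1-\frac\mu{s_*}\Big)-\frac\mu2-\sum_{l=1}^\infty\ln\big|1-\mu\langle u,(h-2\pi il)^{-1}u\rangle\big|^2 . \tag{17}
$$

Appendix C proves that, for every $m>0$,

$$
\Sigma_0(m)=\max_{0\le\mu<s_*}\big[\mu m-\Lambda(\mu)-\Lambda\big(-(m+1)\mu\big)\big]. \tag{18}
$$

The optimization over states of the field thus reduces to maximizing a concave function of one variable. The infimum is attained by a seed whose symmetric and antisymmetric idler modes are both thermal, with zero mean amplitude.

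The same appendix gives the elementary estimates

$$
\chi(s_*m)\le\Sigma_0(m)\le\min\left\{(1+n_0)s_*m,\ \chi(s_*m)+\frac{s_*}2+\kappa_0\right\}, \tag{19}
$$

where $\kappa_0=s_1n_0+g(n_0)$ and $g(n)=(n+1)\ln(n+1)-n\ln n$. In particular, $\Sigma_0(m)=s_*m-\ln m+O(1)$.

### D. Finite gain and the cube-root law

At finite gain the weight $e^{-\theta\hat N}$ favors the low-number tail of the seed. This is the origin of the factor $1+\nu$ in Eq. (14), and the factor can be removed by cutting off the tail. For every fixed $\nu>0$, as $m\to\infty$,

$$
\Sigma_\nu(m)=s_*m+\lambda_A\big[s_*^2(s_1-s_*)\,m\big]^{1/3}+O(\ln m). \tag{20}
$$

Here $-\lambda_A=-2.338\ldots$ is the first zero of the Airy function, and the error constant depends on $u$ and $\nu$. Appendix D proves both the upper and the lower bound.

The upper bound is reached with the antisymmetric idler mode empty and the symmetric mode in the state

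$$
|\psi\rangle\propto\sum_{N\ge M}{\rm Ai}\!\left(\frac{N-M+1}{w}-\lambda_A\right)|N\rangle,\qquad w=\left(\frac{\Delta_sM}{s_*}\right)^{1/3}, \tag{21}
$$

where $M=\lceil m\rceil$. The uncoupled modes are displaced so that the total mean field is proportional to $h^{-1}u$. This one seed meets the constraint at all gains. Airy amplitudes are known from the minimization of phase uncertainty at fixed mean photon number [22,23], and Eq. (21) adapts that idea.

The exponent reflects number–phase complementarity. A number distribution of width $w$ above $m$ costs about $s_*w$. The shaped mean field requires a definite phase between the coupled and uncoupled modes, and a phase spread $1/w$ costs about $\Delta_sm/w^2$. The sum is smallest for $w\sim m^{1/3}$.

Equations (16), (19), and (20) show that, at every fixed gain, the least loss available with relative entropy at most $S$ is

$$
\Delta S_{\rm loss}^{\min}=[1+o(1)]\,s_*\frac{\ln S}{S},\qquad S\to\infty . \tag{22}
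$$

The loss for the mode-matched coherent seed is asymptotically larger by a factor of at least $(1+\nu)s_1/s_*$.

## V. COMPARISON WITH REPORTED PARAMETERS

We use the parameters of Ref. [3] as quoted in Ref. [4]: a seed wavelength of 1542 nm, a mode duration $\tau_c\approx20$ ps, $|\alpha|^2\approx97$, and about 0.02 detected photons per pulse.

### A. Dephasing along the crystal

The relation $\nu(1+|\alpha|^2)\approx0.02$ gives $\nu\approx2\times10^{-4}$. Equation (11) then yields

$$
\int_0^{L_c}\Gamma\,dz=\ln\!\left(1+\frac{\nu}{1+|\alpha|^2}\right)\approx2\times10^{-6},
$$

compared with $-\ln F\approx1.0\times10^{-2}$ for the constant-rate model. Almost all of the loss in that experiment belongs to the first term of Eq. (12).

### B. Loss at fixed relative entropy

We model the flat window $U_0\le U\le U_0+\tau_c$ of Ref. [4] by taking $|u(\epsilon)|^2$ uniform between $\epsilon_-=2\pi\omega_{\rm sd}U_0$ and $\epsilon_+=2\pi\omega_{\rm sd}(U_0+\tau_c)$. Then

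$$
s_1=2\pi\omega_{\rm sd}\Big(U_0+\frac{\tau_c}2\Big),\qquad s_*=\frac{2\pi\omega_{\rm sd}\tau_c}{\ln(1+\tau_c/U_0)} . \tag{23}
$$

The first expression agrees with Appendix B of Ref. [4]. The ratio $s_1/s_*$ tends to one far from the edge and grows logarithmically as the window approaches it.

For the illustrative choice $U_0=0.2$ ps, we have $s_1\approx7.8\times10^4$ and $s_*\approx3.3\times10^4$. The mode-matched seed has $S\approx1.5\times10^7$ and gives $\mathcal C\approx0.9898$, a loss of 0.032 nat. At the same $S$, the shaped coherent seed of Sec. IV A gives $\mathcal C\approx0.9956$, a loss of 0.016 nat. By Eq. (16), no seed does better to the digits shown.

## VI. DISCUSSION AND CONCLUSION

The relative entropy needed to induce single-photon coherence is governed by the harmonic mean of the modular energy of the idler mode. This holds for all seed states and at every gain. The gain changes only the correction, which is negative and logarithmic at $\nu=0$ and is positive and of order $m^{1/3}$ for $\nu>0$. The stabilizer readout of Ref. [4] has the contrast factor $2|[\hat\rho_s]_{12}|\le\mathcal C$, so Eq. (16) bounds that contrast as well.

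The analysis has three limits. First, it assumes one band-limited idler mode per crystal, an undepleted pump, and no absorption inside the crystals. Second, the minimized resource is relative entropy, which depends on the position of the edge $U=0$, as it does in Ref. [4]. The saving is not one of optical energy: the shaped seed of Sec. V B carries about 4.6 photons for each photon in the coupled mode. Third, Eq. (20) is asymptotic. Single-photon events become exponentially rare for the seeds of Eq. (21) as $m$ grows, and we give no scheme for preparing them. For the existing source the relevant statements are Eqs. (16), (18), and (19), which involve no large-$m$ limit.

## DATA AVAILABILITY

This work is analytical. The numbers in Sec. V are obtained by substitution in the stated formulas.

## APPENDIX A: REDUCTION TO FINITELY MANY MODES

The local algebra has no trace, so we work with finite sets of modes. We use two standard properties of relative entropy on a $C^*$-algebra [24,25]. It does not increase under channels, including restriction to a subalgebra. It is also jointly lower semicontinuous under pointwise (weak-$*$) convergence of states.

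### 1. Restriction

Divide $[\epsilon_-,\epsilon_+]$ into finitely many cells of width at most $\delta$. Let $u_i$ be the normalized nonzero restrictions of $u$ to the cells. Their span $\mathcal K_\delta$ contains $u$.

The operator $R$ has no matrix elements between different $u_i$. Hence $\omega_0$ restricts, in each beam, to the Gibbs state

$$
\hat\sigma=\frac{e^{-\hat K(k)}}{Z(k)},\qquad \hat K(T)\equiv\sum_{i,i'}T_{ii'}\hat b^\dagger(u_i)\hat b(u_{i'}),\qquad Z(k)=\frac1{\det(1-e^{-k})}. \tag{A1}
$$

Here $k={\rm diag}(\epsilon_i)$ is defined by $(e^{\epsilon_i}-1)^{-1}=\langle u_i,Ru_i\rangle$, so each $\epsilon_i$ lies in its own cell.

The quantities in Eq. (4), computed with $k$ in place of $h$, converge to their true values as $\delta\to0$. We use the same symbols for them below. Restriction preserves the state of the coupled modes and cannot increase $S$. Lower bounds proved for finitely many modes therefore pass to the field as $\delta\to0$.

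### 2. Extension

Let $R_\delta$ equal $(e^{\epsilon_i}-1)^{-1}$ on the cell of $u_i$ and equal $R$ elsewhere. Let $\omega_0^\delta$ be the corresponding state of the form (2). Since $\Vert R_\delta-R\Vert\to0$, we have $\omega_0^\delta\to\omega_0$. Since $R_\delta$ preserves $\mathcal K_\delta$, the state factorizes as $\hat\sigma^{\otimes2}\otimes\varphi_\delta$, with $\varphi_\delta$ a state of the remaining modes.

Suppose that the finite-mode states $\hat\varrho_\delta$ have coupled-mode marginals converging to a density operator $\hat\rho$. By weak-$*$ compactness, $\hat\varrho_\delta\otimes\varphi_\delta$ has a limit point $\omega$, whose coupled-mode marginal is $\hat\rho$. Adjoining $\varphi_\delta$ is a channel, so monotonicity and lower semicontinuity give

$$
S(\omega\Vert\omega_0)\le\limsup_{\delta\to0}S(\hat\varrho_\delta\Vert\hat\sigma^{\otimes2}). \tag{A2}
$$

When this bound is finite, $\omega$ is normal in the vacuum representation. Finite-mode constructions therefore also pass to the field.

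Finally, $\hat\sigma^{\otimes2}$ is invariant under unitary mixing of the two beams. We may thus use any orthonormal pair of beam combinations.

## APPENDIX B: TWO ENTROPY INEQUALITIES

### 1. Lower bound

Consider one beam and a Hermitian matrix $T<k$. The Gibbs variational principle states that

$$
S(\hat\varrho\Vert\hat\sigma)\ge\langle\hat K(T)\rangle-\ln\frac{Z(k-T)}{Z(k)}, \tag{B1}
$$

with equality for the Gibbs state of $\hat K(k-T)$. For an arbitrary joint state of two beams it holds with the right-hand sides added. Taking $T$ to be a small positive multiple of the identity shows that finite relative entropy implies finite mean photon number in these modes.

Write $\ln Z(k)=-\ln\det k+{\rm Tr}\,\phi(k)$, where $\phi(x)=\ln[x/(1-e^{-x})]$. The derivative $\phi'(x)=1/x-1/(e^x-1)$ lies between $0$ and $1/2$. For $T\ge0$, each ordered eigenvalue of $k-T$ is at most the corresponding eigenvalue of $k$, and the differences sum to ${\rm Tr}\,T$. Therefore

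$$
-\tfrac12{\rm Tr}\,T\le\ln\frac{Z(k-T)}{Z(k)}+\ln\det(1-k^{-1}T)\le0 . \tag{B2}
$$

For two beams and $0\le T<k$, it follows that

$$
S\ge\sum_{j=1}^2\langle\hat K_j(T)\rangle+2\ln\det(1-k^{-1}T). \tag{B3}
$$

Let $\Pi=|u\rangle\langle u|$. The inequality $|\langle u,f\rangle|^2\le\langle u,k^{-1}u\rangle\langle f,kf\rangle$ means that $s_*\Pi\le k$. We may thus take $T=\mu\Pi$ with $0\le\mu<s_*$, which gives

$$
S\ge\mu\bar N+2\ln(1-\mu/s_*).
$$

By Eq. (10), the constraint in Eq. (13) implies $\bar N\ge m$. Since $\max_{0\le x<1}[xy+\ln(1-x)]=\chi(y)$, letting $\delta\to0$ proves Eq. (15).

### 2. Cost of a prescribed idler state

Let $\hat\rho$ be any state of the mode $u$, with mean photon number $n$ and mean amplitude $\alpha$. Tensor it with the marginal of $\hat\sigma$ on the modes orthogonal to $u$. Then displace those modes so that the total mean field is $f=\alpha s_*k^{-1}u$. This is possible because $\langle u,f\rangle=\alpha$.

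With $R_k=(e^k-1)^{-1}$, the resulting state $\hat\varrho$ has the one-particle density matrix

$$
|f\rangle\langle f|+(n-|\alpha|^2)\Pi+(1-\Pi)R_k(1-\Pi).
$$

Its expectation of $\hat K(k)$ exceeds that of $\hat\sigma$ by

$$
s_*|\alpha|^2+s_1(n-|\alpha|^2)+s_1n_0-2\langle u,kR_ku\rangle .
$$

The last term is negative. By subadditivity applied to $\hat\sigma$, the von Neumann entropy of $\hat\varrho$ is at least that of $\hat\sigma$ minus $g(n_0)$. Relative entropy to a Gibbs state is the energy difference minus the entropy difference, so

$$
S(\hat\varrho\Vert\hat\sigma)\le s_*n+\Delta_s\,(n-|\alpha|^2)+\kappa_0 . \tag{B4}
$$

## APPENDIX C: THE LOW-GAIN MINIMUM

### 1. Free energy

Set $\Lambda_\delta(\mu)=\ln[Z(k-\mu\Pi)/Z(k)]$. We use the standard Matsubara product and the rank-one determinant identity,

$$
1-e^{-x}=xe^{-x/2}\prod_{l\ge1}\Big(1+\frac{x^2}{4\pi^2l^2}\Big),\qquad
\frac{\det(k-\mu\Pi-\xi)}{\det(k-\xi)}=1-\mu\langle u,(k-\xi)^{-1}u\rangle .
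$$

They show that $\Lambda_\delta$ is Eq. (17) with $h$ replaced by $k$.

At $\xi=2\pi il$ the resolvent expectation has real part $O(l^{-2})$ and a strictly positive imaginary part of order $l^{-1}$, uniformly in $\delta$. The summands are therefore $O(l^{-2})$, and $\Lambda_\delta\to\Lambda$ uniformly on compact subsets of $(-\infty,s_*)$.

The function $\Lambda_\delta$ is convex, and $\Lambda_\delta'(\mu)$ is the occupation of $u$ in the Gibbs state of $\hat K(k-\mu\Pi)$. For $0\le\mu<s_*$ and $t\ge0$,

$$
-\frac\mu2\le\Lambda_\delta(\mu)+\ln\Big(1-\frac\mu{s_*}\Big)\le0,\qquad 0\le-\Lambda_\delta(-t)\le\kappa_0 . \tag{C1}
$$

The first pair of inequalities is Eq. (B2). For the second, Eq. (B1) gives $-\Lambda_\delta(-t)=\min_{\hat\varrho}[S(\hat\varrho\Vert\hat\sigma)+tn]$. This is nonnegative, and Eq. (B4) with $n=0$ bounds it by $\kappa_0$.

### 2. Minimization

At $\theta=0$, Eq. (8) turns the constraint into

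$$
n_+-(m+1)n_-\ge m . \tag{C2}
$$

Choose the beam combinations that diagonalize $\langle\hat a_j^\dagger\hat a_k\rangle$. Apply Eq. (B1) with $T=\mu\Pi$ in the first and $T=-(m+1)\mu\Pi$ in the second. For $0\le\mu<s_*$ this gives

$$
S\ge\Phi_\delta(\mu)\equiv\mu m-\Lambda_\delta(\mu)-\Lambda_\delta\big(-(m+1)\mu\big). \tag{C3}
$$

Letting $\delta\to0$ proves the lower bound in Eq. (18).

The function $\Phi_\delta$ is concave, with $\Phi_\delta(0)=0$ and $\Phi_\delta'(0)=m(1+n_0)>0$. By Eq. (C1),

$$
\Phi_\delta(\mu)\le\mu m+\ln(1-\mu/s_*)+s_*/2+\kappa_0 . \tag{C4}
$$

It therefore has an interior maximizer $\mu_\delta$, which stays away from $s_*$ uniformly in $\delta$.

Put the symmetric beam in the Gibbs state of $\hat K(k-\mu_\delta\Pi)$ and the antisymmetric beam in that of $\hat K(k+(m+1)\mu_\delta\Pi)$. The condition $\Phi_\delta'(\mu_\delta)=0$ is Eq. (C2) with equality. This product state also saturates Eq. (B1), so its relative entropy is $\Phi_\delta(\mu_\delta)$.

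Its coupled modes are thermal, with $n_-\le n_0$ and $n_+=m+(m+1)n_-$. Along a subsequence these occupations and $\mu_\delta$ converge. Equation (A2) then supplies a seed that satisfies Eq. (C2) and attains Eq. (18).

Inserting Eq. (C1) into Eq. (18) gives the two bounds in Eq. (19) that contain $\chi$. The remaining bound is the cost of the shaped coherent seed of Sec. IV A.

## APPENDIX D: PROOF OF THE CUBE-ROOT LAW

### 1. A variational problem for the number distribution

For a probability distribution $p_N=\psi_N^2$, with $\psi_N\ge0$ and finite mean $\bar N$, define

$$
B=\sum_{N\ge1}\sqrt N\,\psi_N\psi_{N-1},\qquad D=\bar N-B^2,\qquad q=\sum_{N<M}p_N .
$$

The Cauchy–Schwarz inequality gives $D\ge0$. Set

$$
J_M(p)=s_*\bar N+\Delta_sD+M^3q,\qquad E_M=s_*M+\lambda_A(s_*^2\Delta_sM)^{1/3}.
$$

We show that, as the integer $M$ tends to infinity,

$$
\inf_pJ_M(p)=E_M+O(1), \tag{D1}
$$

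and that Eq. (21) attains this value within $O(1)$. All error constants are uniform for $(s_*,\Delta_s)$ in a compact subset of $(0,\infty)^2$, and hence uniform for small $\delta$.

Two facts are needed. The first is that the lowest Dirichlet eigenvalue of $-d^2/dx^2+x$ on the half-line is $\lambda_A$, with eigenfunction ${\rm Ai}(x-\lambda_A)$. After rescaling, for real $f$ with $f(0)=0$,

$$
\int_0^\infty\big(\Delta_sMf'^2+s_*xf^2\big)dx\ge\lambda_A(s_*^2\Delta_sM)^{1/3}\int_0^\infty f^2dx, \tag{D2}
$$

with equality for $f={\rm Ai}(x/w-\lambda_A)$. The second follows by expanding the squares. For any real $t$,

$$
D+(t-B)^2=\sum_Np_N\big[N+t^2-t(\sqrt N+\sqrt{N+1})\big]+t\sum_{N\ge1}\sqrt N(\psi_N-\psi_{N-1})^2 . \tag{D3}
$$

We write $Y=\sum_{N\ge M}(\psi_N-\psi_{N-1})^2$.

*Upper bound.* The state (21) has $q=0$. Take $t=\sqrt M$ in Eq. (D3). For $N\ge M$ the square bracket is at most $(N-M)^2/(4M)$, and $\sqrt{MN}\le M+(N-M)/2$. Hence

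$$
D\le MY+O(w^2/M)+O(1/w).
$$

The Airy function is smooth and decays rapidly, so replacing the sums by integrals has relative error $O(1/w)$. Both $s_*(\bar N-M)$ and $\Delta_sMY$ are $O(w)$. Equality in Eq. (D2) then gives $J_M\le E_M+O(1)$.

*Lower bound.* We may assume $J_M(p)\le E_M$. Then $q=O(M^{-2})$, and $\bar N\ge M(1-q)=M-O(M^{-1})$. Consequently $D=O(M^{1/3})$ and $B^2\ge M-O(M^{1/3})$.

Take $t=B$ in Eq. (D3). Since $\sqrt N+\sqrt{N+1}\le2\sqrt{N+1/2}$, the square bracket is at least $-1/2$. Thus $D\ge B\sqrt M\,Y-1/2$, which implies

$$
Y=O(M^{-2/3}),\qquad D\ge MY-O(1). \tag{D4}
$$

Let $f$ interpolate linearly between $f(0)=0$ and the values $f(j)=\psi_{M-1+j}$, $j\ge1$. Then

$$
\begin{aligned}
\int f'^2&=Y+2\psi_M\psi_{M-1}-\psi_{M-1}^2\le Y+2\sqrt q=Y+O(M^{-1}),\\
\int f^2&=1-q-\tfrac16\int f'^2=1-O(M^{-2/3}),\\
\int xf^2&\le\sum_{j\ge1}jf(j)^2\le\bar N-M+1+Mq .
\end{aligned}
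$$

The last line holds because, by convexity, $f^2$ lies below the linear interpolation of its values at the integers. These estimates and Eq. (D4) give

$$
J_M\ge s_*M+\int\big(\Delta_sMf'^2+s_*xf^2\big)dx-O(1).
$$

Equation (D2) now yields $J_M\ge E_M-O(1)$, which proves Eq. (D1).

### 2. Attainability

Take the state (21) in the symmetric mode and leave the antisymmetric mode empty. All photon numbers are at least $M\ge m$, so $\mathcal C=N_\theta/(N_\theta+2)\ge m/(m+2)$ at every gain.

The mean amplitude of this state is $B$. Equations (B4) and (A2) therefore provide a seed with

$$
S\le J_M+2\kappa_0\le E_M+O(1).
$$

This is the upper bound in Eq. (20).

### 3. Lower bound for an arbitrary seed

Let a seed satisfy the constraint, and let $p$ be its distribution of $\hat N$. By Eq. (10), $N_\theta\ge m$, that is,

$$
\sum_Np_N(N-m)e^{-\theta(N-m)}\ge0 .
$$

Since $xe^{-\theta x}\le1/(e\theta)$, the positive terms sum to at most $1/(e\theta)$. In this subsection set $M=\lfloor m-3\theta^{-1}\ln m\rfloor$. For large $m$, each $N<M$ has $(m-N)e^{\theta(m-N)}\ge m^3$. Therefore

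$$
M^3\sum_{N<M}p_N\le\frac1{e\theta}. \tag{D5}
$$

Next we choose a rank-two matrix in Eq. (B3). The matrix $A=k-s_*\Pi$ is nonnegative, and $\langle u,Au\rangle=\Delta_s$. The Cauchy–Schwarz inequality for $A$ gives

$$
T_0\equiv s_*\Pi+\frac{|Au\rangle\langle Au|}{\Delta_s}\le k .
$$

For $T=(1-1/m)T_0$, the matrix $k^{-1}T$ has at most two nonzero eigenvalues, each at most $1-1/m$. Hence

$$
S\ge\Big(1-\frac1m\Big)\sum_j\langle\hat K_j(T_0)\rangle-4\ln m . \tag{D6}
$$

Write $Au=\Delta_s(u+\gamma u')$, where $u'$ is a unit vector orthogonal to $u$ and $0\le\gamma\le(\epsilon_+-\epsilon_-)/\Delta_s$. With $\hat a_j'=\hat b_j(u')$,

$$
\hat K_j(T_0)=s_*\hat a_j^\dagger\hat a_j+\Delta_s(\hat a_j+\gamma\hat a_j')^\dagger(\hat a_j+\gamma\hat a_j').
$$

Put the primed operators in antinormal order and insert their coherent-state resolution of the identity. This decomposes the state of the coupled modes into conditional states $\hat\rho_\zeta$, labeled by $\zeta=(\zeta_1,\zeta_2)\in\mathbb C^2$. With $\mathbb E$ denoting the average over $\zeta$,

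$$
\sum_j\langle\hat K_j(T_0)\rangle=\mathbb E\Big[s_*\langle\hat N\rangle_\zeta+\Delta_s\sum_j\big\langle(\hat a_j+\gamma\zeta_j)^\dagger(\hat a_j+\gamma\zeta_j)\big\rangle_\zeta\Big]-2\Delta_s\gamma^2 . \tag{D7}
$$

The sum inside the brackets is at least $\langle\hat N\rangle_\zeta-\sum_j|\langle\hat a_j\rangle_\zeta|^2$. For a suitable normalized combination $\hat a$ of $\hat a_1$ and $\hat a_2$, the subtracted sum equals $|\langle\hat a\rangle_\zeta|^2$.

Let $p^\zeta$ be the distribution of $\hat N$ in $\hat\rho_\zeta$. The operator $\hat a$ lowers $\hat N$ by one, and $\hat a^\dagger\hat a\le\hat N$. Applying the Cauchy–Schwarz inequality to each pair of adjacent number sectors gives

$$
|\langle\hat a\rangle_\zeta|\le\sum_{N\ge1}\sqrt{Np^\zeta_Np^\zeta_{N-1}}=B(p^\zeta).
$$

The bracket in Eq. (D7) is therefore at least $J_M(p^\zeta)-M^3q(p^\zeta)$. Since $\mathbb E\,p^\zeta=p$, Eqs. (D1) and (D5) imply

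$$
\sum_j\langle\hat K_j(T_0)\rangle\ge E_M-O(1).
$$

Insert this into Eq. (D6), let $\delta\to0$ at fixed $m$, and use $M=m-O(\ln m)$. The result is the lower bound in Eq. (20).
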